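\documentclass[a4paper,UKenglish,cleveref,autoref,numberwithinsect]{lipics-v2021}
\nolinenumbers
\hideLIPIcs
\usepackage{amsmath,amssymb,tabularx}

\newtheorem{rrule}[theorem]{Reduction Rule}
\crefname{rrule}{Reduction Rule}{Reduction Rules}

\newcommand{\Oh}{\mathcal{O}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\dist}{dist}
\newcommand{\DS}{{\normalfont\textsc{Dominating Set}}}
\newcommand{\PDS}{{\normalfont\textsc{Partial Dominating Set}}}
\newcommand{\PVC}{{\normalfont\textsc{Partial Vertex Cover}}}
\newcommand{\WPD}{{\normalfont\textsc{Weighted Partial $r$-Domination}}}
\newcommand{\problemdef}[3]{%
  \begin{center}\begin{minipage}{0.95\textwidth}
    \textsc{#1}\smallskip\\
    \begin{tabularx}{\textwidth}{@{}l@{\hspace{3pt}}X}
      \textbf{Input:} & #2\\ \textbf{Task:} & #3
    \end{tabularx}
  \end{minipage}\end{center}}

\title{Subexponential Algorithms for Partial Domination in Minor-Free Graphs and Beyond}
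\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{Subexponential Algorithms for Partial Domination}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc{Theory of computation~Parameterized complexity and exact algorithms}
\keywords{Partial domination, graph minors, sublinear separators, subexponential algorithms}

\begin{document}
\maketitle

\begin{abstract}
We study \PDS{}, the problem of choosing $k$ vertices that dominate as many
vertices as possible. Amini et al.\ [JCSS 2011] showed that it is
fixed-parameter tractable on $H$-minor-free graphs and asked for subexponential
algorithms. So far, such algorithms were known only when $H$ is an apex graph
[Fomin et al., IPL 2011]. We give a deterministic algorithm with running time
$2^{\Oh(\sqrt k)}n^{\Oh(1)}$ for every fixed~$H$. We also show that
subexponential time needs no excluded minor: on every class with separators of
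size $\Oh(n^\beta)$, where $\beta<1$, the problem can be solved in
$2^{\Oh(k^\beta\log k)}n^{\Oh(1)}$ time. Under the Exponential Time Hypothesis,
the first exponent is optimal and the second is optimal up to the logarithmic
factor. Both algorithms handle weights and domination at any fixed distance. The
general algorithm uses weak reachability sets in a way that resembles the
splitting of neighborhoods into prior and
posterior parts that Koana et al.\ used for kernelization in weakly closed graphs.
\end{abstract}

\section{Introduction}

Small separators are a major source of fast exact algorithms for NP-hard graph
problems. On planar graphs with $n$ vertices, for example, they give running
times of the form $2^{\Oh(\sqrt n)}$. Parameterized algorithmics asks for more:
the exponent should be sublinear in the solution size~$k$, which may be much
smaller than~$n$. An algorithm with running time $2^{o(k)}n^{\Oh(1)}$ is called
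\emph{subexponential}.

The standard example is \DS{}. It can be solved in $2^{\Oh(\sqrt k)}n^{\Oh(1)}$
time on graphs that exclude a fixed graph $H$ as a minor~\cite{DFHT05}. Its
linear kernel on classes of bounded expansion~\cite{DDF16} yields subexponential
algorithms for the following, much larger, family of graph classes.

\begin{definition}
Let $0<\beta<1$ be rational. A graph class $\mathcal G$ has
\emph{$n^\beta$-separators} if every $n$-vertex subgraph of a graph in
$\mathcal G$ has a set of $\Oh(n^\beta)$ vertices whose removal leaves only
components with at most $2n/3$ vertices.
\end{definition}

We may take $\beta=1/2$ for $H$-minor-free graphs~\cite{AST90} and for graphs
that can be drawn with a bounded number of crossings per edge~\cite{DEW17}. For
intersection graphs of balls of bounded ply in $\mathbb R^d$, $d\ge2$, we may
take $\beta=1-1/d$~\cite{MTTV97}.

Much less is known when the $k$ vertices do not have to dominate the whole graph.

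\problemdef{Partial Dominating Set}
{A graph $G$ and an integer $k\le |V(G)|$.}
{Find a set $S$ of $k$ vertices that maximizes $|N[S]|$.}

Amini, Fomin, and Saurabh~\cite{AFS11} proved that this problem is
fixed-parameter tractable on $H$-minor-free graphs, and they asked for
subexponential algorithms. Fixed-parameter tractability has since been extended
to bounded expansion~\cite{DR21}, nowhere dense classes~\cite{DMR23}, and bounded
twin-width~\cite{BMR25}. Fomin, Lokshtanov, Raman, and Saurabh~\cite{FLRS11}
achieved the running time $2^{\Oh(\sqrt k)}n^{\Oh(1)}$ when $H$ is an \emph{apex
graph}, that is, when deleting one vertex makes $H$ planar. A later extension to
other edge-covering problems has the same restriction~\cite{FGIK24}. Recently,
Marx, Pilipczuk, and Pilipczuk~\cite{MPP26} obtained randomized subexponential
algorithms for many problems on all $H$-minor-free graphs. For partial
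domination, however, their framework excludes $K_{3,h}$, which is again an apex
graph. To our knowledge, the question has remained open for general~$H$.

The obstacle is easy to describe. The algorithm of Fomin et al.~\cite{FLRS11}
discards vertices until everything that remains is close to the solution. In an
apex-minor-free graph, this implies small treewidth. In general it does not,
since one solution vertex may be adjacent to a huge grid. Whether the vertices of
that grid are worth choosing depends on whether the apex is chosen. Thus, the
vertices that can be discarded depend on the unknown solution.

One of our tools resembles an idea from kernelization. Koana, Komusiewicz,
and Sommer~\cite{KKS21} order the vertices of a weakly closed graph and split each
neighborhood into its \emph{prior} and its \emph{posterior} part. One part
overlaps little with other neighborhoods, so that theorems on set systems apply
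to it. The other part may be large, but it is simple enough to be handled
separately. Consequently, only polynomially many vertices are essentially
different. Their orderings are too weak for our purpose, as \PDS{} is W[1]-hard on
degenerate graphs~\cite{GV08} and on $2$-closed graphs~\cite{KMRSS23}. We
split balls instead of neighborhoods, using the weak reachability sets
of Kierstead and Yang.

\begin{definition}[\cite{KY03}]
Let $\sigma$ be an ordering of $V(G)$ and let $\rho\in\mathbb N$. The
\emph{posterior set} $Q^\rho(v)$ consists of all vertices $x$ for which $G$ has a
path of length at most $\rho$ from $v$ to $x$ such that no vertex of the path
comes after $x$ in~$\sigma$. We write $Q^\rho(X):=\bigcup_{v\in X}Q^\rho(v)$.
\end{definition}

For $\rho=1$, this set consists of $v$ and its posterior neighbors. The questions
that guide this work are whether posterior sets capture enough of the interaction
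between solution vertices to give subexponential algorithms, and how far beyond
apex-minor-free graphs such algorithms reach.

\subparagraph{Our Results.}
We show that \PDS{} can be solved in $2^{\Oh(k^\beta\log k)}n^{\Oh(1)}$ time on
every class with $n^\beta$-separators (\Cref{thm:separators}). In particular, it
has a subexponential algorithm on $H$-minor-free graphs for every~$H$. Posterior
sets enter the proof twice. They let us restrict attention to $k^{\Oh(1)}$
vertices. They also provide, among these vertices, a set of size $\Oh(k^\beta)$
that cuts all short paths between different parts of the solution. The algorithm
guesses this set and \emph{then} decides which vertices to discard. What remains
falls apart into independent subproblems.

For $H$-minor-free graphs we remove the logarithm and obtain the running time
$2^{\Oh(\sqrt k)}n^{\Oh(1)}$ (\Cref{thm:minor}). Here, the structure theorem of
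Robertson and Seymour replaces the guessing of separators. Under the Exponential
Time Hypothesis (ETH), this is optimal already for \DS{} on planar
graphs~\cite{CFK15}. Moreover, for no $\beta$ can the exponent in
\Cref{thm:separators} be improved to $o(k^\beta)$ (\Cref{prop:lower}). We do not
know whether its factor $\log k$ is necessary.

Both algorithms are deterministic and solve a weighted problem with an arbitrary
fixed domination radius. Hence, they also apply to \PVC{} and \textsc{Max
$(k,n-k)$-Cut} (\Cref{cor:problems}).

Several further ingredients come from earlier work. \Cref{lem:threshold} is the
argument of Fomin et al.~\cite{FLRS11}. Sunflowers are used to discard vertices
by Koana et al.~\cite{KKS21} and, for \PVC{}, by Panolan and
Yaghoubizade~\cite{PY22}. That small weak reachability sets yield scattered sets
is known from the study of quasi-wideness~\cite{NPRRS19}, and
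\Cref{lem:separate} is related to the separators for shallow packings of
Har-Peled and Quanrud~\cite{HQ17}. Guessing a separator of the unknown solution
follows Marx and Pilipczuk~\cite{MP22}, and Tazari~\cite{Taz12} combined guessing
with kernelization to get subexponential algorithms. Two-level dynamic
programming over the structure theorem appears in~\cite{AFS11,DFHT05}.

\subparagraph{Preliminaries.}
For $X\subseteq V(G)$, let $N^r_G[X]$ be the set of vertices at distance at most
$r$ from~$X$, and let $N(X):=N_G^1[X]\setminus X$. For a function $w$ on vertices
we write $w(X):=\sum_{x\in X}w(x)$. The \emph{latest} vertex of a path is the one
that comes last in~$\sigma$. Posterior sets can be computed in polynomial time,
and they do not grow when we decrease $\rho$ or pass to a subgraph with the
inherited ordering. The vertex $v$ is the earliest element of $Q^\rho(v)$, so
distinct vertices have distinct posterior sets. The definition immediately gives
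the following.

\begin{observation}\label{obs:latest}
The latest vertex of a $u$-$v$ path of length at most $\rho$ belongs to
$Q^\rho(u)\cap Q^\rho(v)$.
\end{observation}

We use two known properties of classes with small separators.

\begin{proposition}\label{prop:known}
Let $\mathcal G$ have $n^\beta$-separators and let $G$ be an $n$-vertex subgraph
of a graph in~$\mathcal G$.
\begin{enumerate}
\item For every $S\subseteq V(G)$, there is a set $Z$ of $\Oh(n^\beta)$ vertices
  such that every component of $G-Z$ contains at most $|S|/2$ vertices of~$S$.
\item For every fixed $\rho$, there is a constant $c$, depending only on
  $\mathcal G$ and $\rho$, such that an ordering with $|Q^\rho(v)|\le c$ for all
  $v\in V(G)$ can be computed in polynomial time.
\end{enumerate}
\end{proposition}

The first property holds because recursive separation bounds the treewidth by
$\Oh(n^\beta)$; see~\cite[Chapter~7]{CFK15}. For the second, $\mathcal G$ has
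bounded expansion~\cite{DN16}, so such orderings exist~\cite{Zhu09} and can be
computed~\cite{Dvo13}. Throughout, hidden constants may depend on the graph class
and on the domination radius. For tree decompositions and the ETH, see Cygan et
al.~\cite{CFK15}.

\section{Weighted Partial Domination}\label{sec:weighted}

Our recursions need a more general problem. Fix an integer $r\ge1$.

\problemdef{Weighted Partial $r$-Domination}
{A graph $G$, a set $C\subseteq V(G)$ of \emph{candidates}, weights
 $w\colon V(G)\to\mathbb Z_{\ge0}$, bonuses $b\colon C\to\mathbb Z$, and an
 integer $0\le k\le|C|$.}
{Find a set $S\subseteq C$ of size $k$ that maximizes
 $\val(S):=w(N^r_G[S])+b(S)$.}

Numbers are given in binary, and $|I|$ denotes the length of an instance~$I$.
\PDS{} is the case $r=1$, $C=V(G)$, $w\equiv1$, and $b\equiv0$.

To break ties, we add $2^{-i}$ to the bonus of the $i$th candidate once at the
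start. These terms sum to less than one, so an optimal solution of the perturbed
instance is optimal for the original one. The bonuses never change afterwards,
and we write instances as $I=(G,C,w,k)$. Since all weights stay integral, the
fractional part of $\val_I(P)$ determines~$P$. Hence, each instance that we
consider has a \emph{unique} optimal solution $\opt(I)$, provided that
$k\le|C|$.

We now describe three ways to simplify an instance; all of them work in arbitrary
graphs. For $U\subseteq V(G)$, let $I[U,j]:=(G[U],C\cap U,w,j)$. Values add up
over components, which gives the first one.

\begin{observation}\label{obs:components}
If $S=\opt(I)$ and $U$ is a union of components of $G$, then
$S\cap U=\opt(I[U,|S\cap U|])$.
\end{observation}

The second one deletes an arbitrary vertex set $Y$ at the price of fixing at most
$|Y|$ solution vertices. For $F\subseteq C$ with $|F|\le k$, let
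\[
  I_{Y,F}:=\bigl(G-Y,\ C\setminus(Y\cup F),\ w',\ k-|F|\bigr),
\]
where $w'$ is zero on $N^r_G[F]$ and agrees with $w$ elsewhere.

\begin{lemma}\label{lem:delete}
Let $S=\opt(I)$ and $Y\subseteq V(G)$. There is a set $F$ with
$S\cap Y\subseteq F\subseteq S$ and $|F|\le|Y|$ such that
$S\setminus F=\opt(I_{Y,F})$.
\end{lemma}
\begin{proof}
For each $y\in Y\cap N^r_G[S]$, put into $F$ one vertex of $S$ that is closest
to~$y$. Then $S\cap Y\subseteq F$ and $|F|\le|Y|$. Let $I':=I_{Y,F}$. Every
$P\subseteq C\setminus(Y\cup F)$ satisfies
$N^r_G[F\cup P]\supseteq N^r_G[F]\cup N^r_{G-Y}[P]$, and thus
\[
  \val_I(F\cup P)\ge\val_I(F)+\val_{I'}(P).
\]
For $P=S\setminus F$ we have equality. Indeed, if a path of length at most $r$
from $S$ to a vertex $x$ contains some $y\in Y$, then
$\dist_G(F,x)\le\dist_G(S,y)+\dist_G(y,x)\le r$. Consequently, every $P$ of size
$k-|F|$ satisfies
$\val_{I'}(P)\le\val_I(S)-\val_I(F)=\val_{I'}(S\setminus F)$.
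\end{proof}

The third one discards candidates of small value. For $v\in C$, let
\[
  L:=\{u\in C\mid \val_I(\{u\})\ge\val_I(\{v\})\}
  \qquad\text{and}\qquad
  I^{\ge v}:=\bigl(G[N^r_G[L]],\,L,\,w,\,k\bigr).
\]

\begin{lemma}[cf.~\cite{FLRS11}]\label{lem:threshold}
Let $S=\opt(I)$ be nonempty and let $v\in S$ minimize $\val_I(\{v\})$. Then
$S=\opt(I^{\ge v})$, and in the graph of $I^{\ge v}$ every vertex has distance at
most $3r$ from~$S$.
\end{lemma}
\begin{proof}
Let $G':=G[N^r_G[L]]$. Every path of length at most $r$ in $G$ that starts in $L$
lies in~$G'$. Hence, subsets of $L$ have the same value in both instances. As
$S\subseteq L$, the first claim follows.

Suppose that some $u\in L$ has distance more than $2r$ from $S$ in~$G$. Then
$u\notin S$, and $N^r_G[u]$ is disjoint from $N^r_G[S]$. Since the weights are
nonnegative,
\[
  \val_I\bigl((S\setminus\{v\})\cup\{u\}\bigr)
  \ge\val_I(S)-\val_I(\{v\})+\val_I(\{u\})>\val_I(S),
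\]
a contradiction. Thus, every $u\in L$ is joined to $S$ by a path of length at
most~$2r$. Both ends of this path are in $L$, so it lies in~$G'$. Finally, every
vertex of $G'$ has distance at most $r$ from $L$ in~$G'$.
\end{proof}

We also need to describe how a set dominates through a given set
$Z\subseteq V(G)$. A \emph{profile} on $Z$ is a function
$\pi\colon Z\to\{0,\dots,r+1\}$. The profile of $T\subseteq V(G)$ is given by
$\pi_T(z):=\min\{\dist_G(T,z),r+1\}$. Note that
$\pi_{T\cup T'}=\min\{\pi_T,\pi_{T'}\}$. Let
\[
  R(\pi):=\{x\in V(G)\mid \pi(z)+\dist_G(z,x)\le r\text{ for some }z\in Z\}.
\]
A path either meets $Z$ or avoids it, and therefore
\begin{equation}\label{eq:split}
  N^r_G[T]=R(\pi_T)\cup N^r_{G-Z}[T\setminus Z].
\end{equation}

\section{Graphs with Sublinear Separators}\label{sec:separators}

Fix a class $\mathcal G$ with $n^\beta$-separators and set $\rho:=6r+1$. By
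\Cref{prop:known}, we may assume that the input graph comes with an ordering in
which $|Q^\rho(v)|\le c$ for every vertex~$v$, where $c$ is a constant. All
subgraphs inherit this ordering and this bound.

\subsection{Reducing the Number of Candidates}

Balls can be arbitrarily large, so theorems on set systems say little about them
directly. We apply such a theorem to the posterior sets instead. A
\emph{sunflower} with \emph{core} $Z$ is a family of sets in which any two
members intersect exactly in~$Z$.

\begin{lemma}[Erd\H{o}s and Rado~\cite{ER60}]\label{lem:sunflower}
Every family of more than $c\cdot c!\cdot m^c$ distinct nonempty sets of size at
most $c$ contains a sunflower with $m$ members. It can be found in polynomial
time.
\end{lemma}

Within a sunflower of posterior sets, we compare candidates by the part of their
ball that is reached without using the core. Assume $k\ge1$ and let
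\[
  p:=(r+2)^c \qquad\text{and}\qquad m:=p\,(pck+1)+c.
\]

\begin{rrule}\label{rr:candidates}
Let $B\subseteq C$ be a set of $m$ vertices such that the sets $Q^{2r}(u)$,
$u\in B$, form a sunflower with core~$Z$. Choose a set $B'\subseteq B\setminus Z$
of $pck+1$ vertices that have the same profile on~$Z$. For every profile $\pi$
on~$Z$, mark the $ck$ vertices $u\in B'$ for which
\[
  g_\pi(u):=b(u)+w\bigl(N^r_{G-Z}[u]\setminus R(\pi)\bigr)
\]
is largest. Remove one unmarked vertex of $B'$ from~$C$.
\end{rrule}

Since $|Z|\le c$, there are at most $p$ profiles on~$Z$. Hence, $B'$ exists and
contains an unmarked vertex. The rule does not change the graph.

\begin{lemma}\label{lem:rule}
\Cref{rr:candidates} does not change the optimal solution.
\end{lemma}
\begin{proof}
Suppose that $S=\opt(I)$ contains an unmarked vertex $v\in B'$. Let
$T:=S\setminus\{v\}$ and $\pi:=\pi_S$. All vertices of $B'$ have the same
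profile, so $\pi_{T\cup\{u\}}=\pi$ for every $u\in B'$. Let
$D:=N^r_{G-Z}[T\setminus Z]$, and call $u\in B'$ \emph{blocked} if
$N^r_{G-Z}[u]$ meets~$D$.

If $u$ is blocked, then $G-Z$ has a path of length at most $2r$ from $u$ to~$T$.
By \Cref{obs:latest}, its latest vertex lies in both $Q^{2r}(u)\setminus Z$ and
$Q^{2r}(T)$. The sets $Q^{2r}(u)\setminus Z$, $u\in B'$, are pairwise disjoint,
and $|Q^{2r}(T)|\le c(k-1)$. Thus, fewer than $ck$ vertices are blocked.

Let $u$ be a vertex that was marked for $\pi$ and is not blocked. Then $u\ne v$,
$u\notin T$, and $g_\pi(u)\ge g_\pi(v)$. Applying \eqref{eq:split} to
$T\cup\{u\}$ and to $S$, we obtain
\begin{align*}
  \val(T\cup\{u\})
   &= b(T)+w(R(\pi)\cup D)+g_\pi(u)\\
   &\ge b(T)+w(R(\pi)\cup D)+g_\pi(v)\ \ge\ \val(S).
\end{align*}
This contradicts the uniqueness of the optimal solution.
\end{proof}

By \Cref{lem:sunflower}, we can apply the rule in polynomial time as long as
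$|C|>c\cdot c!\cdot m^c$. We may therefore assume that $|C|\in\Oh(k^c)$.

\subsection{Separating the Solution}

Next, we show that a set $S$ can be split by deleting few vertices, all of which
lie in posterior sets of~$S$. The size of the deleted set depends only on $|S|$,
even though the balls around $S$ may cover the whole graph.

\begin{lemma}\label{lem:separate}
There is a constant $\alpha$ with the following property. Let $G$ be a subgraph
of the input graph and let $S\subseteq V(G)$ have size~$k$. Then there are a set
$Y\subseteq Q^\rho(S)$ with $|Y|\le\alpha k^\beta$ and a partition of
$S\setminus Y$ into groups of size at most $k/2$ such that vertices of different
groups have distance more than $\rho$ in $G-Y$.
\end{lemma}
\begin{proof}
For every $s\in S$ and $x\in Q^\rho(s)$, fix an $s$-$x$ path $P_{s,x}$ of length
at most $\rho$ whose latest vertex is~$x$. The union $G_S$ of these paths contains
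$S$ and has at most $(\rho+1)ck$ vertices. By \Cref{prop:known}, there is a set
$Z$ of $\Oh(k^\beta)$ vertices such that every component of $G_S-Z$ contains at
most $k/2$ vertices of~$S$. Let
\[
  Y:=Q^\rho(Z)\cap Q^\rho(S),
\]
where the posterior sets are taken in~$G$. Then $|Y|\le c|Z|$ and
$S\cap Z\subseteq Y$. Group the vertices of $S\setminus Y$ by their component of
$G_S-Z$.

Suppose that $G-Y$ has a path of length at most $\rho$ between vertices $s$ and
$s'$ of different groups. By \Cref{obs:latest}, its latest vertex $x$ belongs to
$Q^\rho(s)\cap Q^\rho(s')$. The paths $P_{s,x}$ and $P_{s',x}$ together connect
$s$ and $s'$ in $G_S$, so one of them contains a vertex $z\in Z$. Its subpath from
$z$ to $x$ shows that $x\in Q^\rho(z)$. Hence $x\in Y$, a contradiction.
\end{proof}

The set $Y$ need not separate $G$, because long paths may avoid it. Such paths
disappear once we apply \Cref{lem:threshold} to the instance from which $Y$ has
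been deleted.

\subsection{The Algorithm}

The following recursive procedure takes an instance $I=(G,C,w,k)$ with
$k\le|C|$. If $k\le1$, it tries all solutions. Otherwise, it performs the
following steps for every $Y\subseteq Q^\rho(C)$ with $|Y|\le\alpha k^\beta$ and
every $F\subseteq C$ with $|F|\le\min\{|Y|,k\}$.
\begin{enumerate}
\item If $|F|=k$, record $F$. Otherwise, perform Steps 2--4 for every candidate
  $v$ of $I_{Y,F}$.
\item Let $J:=(I_{Y,F})^{\ge v}$. If the graph of $J$ has more than $k$
  components, skip~$v$.
\item For every component $U$ of the graph of $J$ and every $0\le j\le k/2$ such
  that $U$ has at least $j$ candidates, solve $J[U,j]$ recursively.
\item Select one of the returned sets for each component such that the sizes sum
  to $k-|F|$ and the total value in $J$ is maximum. If such a selection exists,
  record its union with~$F$.
\end{enumerate}
Step~4 takes polynomial time by dynamic programming over the components. The
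procedure returns the recorded set of largest value in~$I$.

\begin{lemma}\label{lem:correct}
The procedure returns $\opt(I)$.
\end{lemma}
\begin{proof}
We use induction on $k$; the case $k\le1$ is clear. Every recorded set consists of
$k$ candidates, so it suffices to show that $S:=\opt(I)$ is recorded. Choose $Y$
by \Cref{lem:separate} and then $F$ by \Cref{lem:delete}. The procedure tries this
pair. If $F=S$, we are done. Otherwise, $S':=S\setminus F$ is the nonempty optimal
solution of $I_{Y,F}$, and $S'\subseteq S\setminus Y$. Choose $v$ by applying
\Cref{lem:threshold} to $I_{Y,F}$. Then $S'=\opt(J)$, and in the graph $G_J$
of~$J$ every vertex has distance at most $3r$ from~$S'$.

Assign to each vertex $x$ of $G_J$ a vertex $s(x)\in S'$ that is closest to it
in~$G_J$. In particular, $s(x)=x$ for $x\in S'$. If $xy$ is an edge of $G_J$, then
$s(x)$ and $s(y)$ have distance at most $6r+1=\rho$ in $G_J$. As $G_J$ is a
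subgraph of $G-Y$, they belong to the same group. Consequently, every component
$U$ of $G_J$ contains at least one vertex of $S'$, and all of $S'\cap U$ lies in
one group. Thus, $G_J$ has at most $k$ components and $|S'\cap U|\le k/2$ for each
of them.

By \Cref{obs:components} and induction, Step~3 returns $S'\cap U$ for
$j=|S'\cap U|$. Since $S'$ is the unique optimal solution of $J$, Step~4 selects
these sets and records~$S$.
\end{proof}

\begin{theorem}\label{thm:separators}
For every fixed $r$ and every class with $n^\beta$-separators, \WPD{} can be
solved in $2^{\Oh(k^\beta\log k)}|I|^{\Oh(1)}$ time.
\end{theorem}
\begin{proof}
Assume $k\ge2$. Apply \Cref{rr:candidates} exhaustively and then run the
procedure. The result is optimal by \Cref{lem:rule,lem:correct}.

Let $M:=c|C|+1\in k^{\Oh(1)}$, where $C$ is the candidate set after the reduction.
Recursive calls only remove candidates and vertices. Hence, a call with budget
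$j\ge2$ tries at most $M^{2\alpha j^\beta+1}$ triples $(Y,F,v)$. For each triple,
it spends polynomial time and makes at most $j^2$ calls with budget at most
$j/2$. The total running time is therefore at most
\[
  |I|^{\Oh(1)}\cdot\prod_{i=0}^{\lfloor\log_2k\rfloor}
     k^2\,M^{2\alpha(k/2^i)^\beta+1}
  \ =\ |I|^{\Oh(1)}\cdot 2^{\Oh(k^\beta\log k+\log^2k)}.
\]
Since $\log k\in\Oh(k^\beta)$, the claimed bound follows.
\end{proof}

A standard padding argument shows that the power $k^\beta$ cannot be improved,
even if all vertices have to be dominated.

\begin{proposition}\label{prop:lower}
For every rational $0<\beta<1$, there is a class with $n^\beta$-separators on
which \DS{} cannot be solved in $2^{o(k^\beta)}n^{\Oh(1)}$ time, unless the ETH
fails.
\end{proposition}
\begin{proof}
Under the ETH, \DS{} cannot be solved in $2^{o(e)}$ time on graphs with $e$ edges
and no isolated vertices~\cite[Chapter~14]{CFK15}. Given such an instance $(G,k)$
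with $k\le 2e$, let $\ell:=\lceil e^{(1-\beta)/\beta}\rceil$ and replace every
edge by a path with $3\ell$ inner vertices. It is well known that subdividing an
edge three times increases the domination number by exactly one. The new instance
thus has the parameter $k':=k+\ell e$, and $(k')^\beta\in\Oh(e)$. Its size is
polynomial in~$e$.

It remains to check that the resulting graphs have $n^\beta$-separators. A
subgraph with $n$ vertices contains at most
$\min\{e,n/\ell\}\le e^{1-\beta}(n/\ell)^\beta\le n^\beta$ of the new paths
entirely. Deleting an inner vertex from each of them leaves a forest. After
deleting one more vertex, all components have at most $n/2$ vertices.
\end{proof}

\section{Minor-Free Graphs}\label{sec:minor}

For $H$-minor-free graphs, \Cref{thm:separators} gives the exponent
$\Oh(\sqrt k\log k)$. The logarithm comes from guessing $Y$ and~$F$. We now avoid
it by applying \Cref{lem:delete} only to sets of constant size.

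Consider a rooted tree decomposition with bags $B_t$. Let $\partial_t$ be the
intersection of $B_t$ with the bag of the parent of~$t$, with
$\partial_t=\emptyset$ at the root. Let $V_t$ be the set of vertices that occur in
the subtree of $t$ but not in $\partial_t$. Then $N(V_t)\subseteq\partial_t$. The
\emph{torso} at $t$ is obtained from $G[B_t]$ by turning $\partial_t$, and
$\partial_{t'}$ for each child $t'$ of $t$, into cliques. We use Grohe's version
of the structure theorem of Robertson and Seymour~\cite{RS03}.

\begin{proposition}[Grohe~\cite{Gro03}]\label{prop:structure}
For every graph $H$, there are an integer $h$ and an apex graph $H'$ with the
following property. Given an $H$-minor-free graph, one can compute in polynomial
time a rooted tree decomposition and sets $A_t\subseteq B_t$ such that, for every
node $t$, we have $|\partial_t|\le h$ and $|A_t|\le h$, and deleting $A_t$ from the
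torso at $t$ leaves an $H'$-minor-free graph.
\end{proposition}

In Grohe's formulation, deleting a bounded number of vertices puts each torso
into a fixed minor-closed class of linear local treewidth. Such a class excludes
an apex graph, namely a large grid with a universal vertex. The sets $\partial_t$
have bounded size because they are cliques in torsos, and the sets $A_t$ can be
found by exhaustive search.

\begin{proposition}[\cite{FGT11,FLRS11}]\label{prop:apex}
Fix an apex graph $H'$ and an integer~$d$. If an $H'$-minor-free graph has a set
of at most $k$ vertices from which every vertex has distance at most $d$, then its
treewidth is $\Oh(\sqrt k)$.
\end{proposition}

\subsection{Dynamic Programming with Lists}

Our dynamic programs keep lists of partial solutions. The next lemma keeps these
lists short. It is a form of the usual argument for bounded treewidth.

\begin{lemma}\label{lem:prune}
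Let $S=\opt(I)$, let $U,Z\subseteq V(G)$ be disjoint with $N(U)\subseteq Z$, and
let $\mathcal L$ be a list of subsets of $C\cap U$. Without knowing $S$, one can
compute in $2^{\Oh(|Z|)}(|I|+|\mathcal L|)^{\Oh(1)}$ time a sublist of at most
$(k+1)(r+2)^{2|Z|}$ sets that contains $S\cap U$ whenever $\mathcal L$ does.
\end{lemma}
\begin{proof}
For every $0\le j\le k$ and all profiles $\pi,\pi'$ on $Z$, consider the sets
$P\in\mathcal L$ with $|P|=j$ and $\pi_P=\pi$. If there are any, keep the one that
maximizes
\[
  f_{\pi'}(P):=b(P)+w\bigl(U\cap(N^r_G[P]\cup R(\pi'))\bigr).
\]
Let $T:=S\setminus U$, $j:=|S\cap U|$, $\pi:=\pi_{S\cap U}$, and $\pi':=\pi_T$.
Every path between $U$ and $V(G)\setminus U$ meets~$Z$. Hence,
$N^r_G[T]\cap U=R(\pi')\cap U$, and $N^r_G[P]\setminus U=R(\pi)\setminus U$ for
every $P\subseteq U$ with profile~$\pi$. For all such $P\subseteq C\cap U$,
\[
  \val(T\cup P)=f_{\pi'}(P)+b(T)+w\bigl((N^r_G[T]\cup R(\pi))\setminus U\bigr),
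\]
and only the first summand depends on~$P$. Thus, if $S\cap U\in\mathcal L$, then it
is the unique maximizer for $(j,\pi,\pi')$.
\end{proof}

\begin{lemma}\label{lem:dp}
Let $I=(G,C,w,k)$ be an instance and let $X,U_1,\dots,U_q$ be disjoint sets with
union $V(G)$. Suppose that we are given a tree decomposition of $G[X]$ of width
$\tau$ in which each set $N(U_i)$ is contained in a bag, and a list
$\mathcal L_i$ of subsets of $C\cap U_i$ for each~$i$. In
$2^{\Oh(\tau)}(|I|+q+\sum_i|\mathcal L_i|)^{\Oh(1)}$ time one can compute a subset
of $C$ that equals $\opt(I)$ whenever $\opt(I)\cap U_i\in\mathcal L_i$ for all~$i$.
\end{lemma}
\begin{proof}
Let $S:=\opt(I)$. Root the decomposition. For each $i$, attach a new leaf with bag
$U_i\cup N(U_i)$ to a node whose bag contains $N(U_i)$. This gives a tree
decomposition of~$G$. From the leaves to the root, we compute for each node $x$ a
list of subsets of $C\cap V_x$ that contains $S\cap V_x$. For the $i$th new leaf
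we have $V_x=U_i$, and we use~$\mathcal L_i$.

At an original node $x$, start with the list $\{\emptyset\}$ and process the
children $y$ one at a time. Form all unions of a set in the current list with a
set in the list of~$y$. Then shorten the result by \Cref{lem:prune}, where
$Z=B_x$ and $U$ is the union of the sets $V_y$ processed so far. After the last
child, form all unions with subsets of $C\cap(B_x\setminus\partial_x)$. The
resulting list contains $S\cap V_x$ and has at most $(k+1)2^{\Oh(\tau)}$ members.
At the root, return the best set of size $k$ in the list, or $\emptyset$ if there
is none.
\end{proof}

\subsection{The Algorithm}

\begin{theorem}\label{thm:minor}
For every fixed $r$ and every fixed graph $H$, \WPD{} can be solved in
$2^{\Oh(\sqrt k)}|I|^{\Oh(1)}$ time on $H$-minor-free graphs.
\end{theorem}
\begin{proof}
Let $S:=\opt(I)$ and compute the decomposition of \Cref{prop:structure}. From the
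leaves to the root, we compute for each node $t$ a list $\mathcal L_t$ of subsets
of $C\cap V_t$ that contains $S\cap V_t$. Then $S$ is the best set of size $k$ in
the list of the root. Let $\alpha'$ be a constant such that $\alpha'\sqrt k$ is
the treewidth bound of \Cref{prop:apex} for $H'$ and $d=3r$.

\emph{Computing the list.}
Fix a node $t$, and let $Y:=A_t\cup\partial_t$ and $U:=V_t\setminus Y$. Then
$|Y|\le2h$, the set $U$ is a union of components of $G-Y$, and $V_{t'}\subseteq U$
for every child $t'$ of~$t$.

For every $F\subseteq C$ with $|F|\le\min\{2h,k\}$, add $F\cap V_t$ to
$\mathcal L_t$. In addition, for every such $F$, every $1\le j\le k$, and every
$v\in(C\cap U)\setminus F$, consider the instance
\[
  J:=\bigl(I_{Y,F}[U,j]\bigr)^{\ge v}
\]
with graph $G_J$ and candidate set~$C_J$. Skip this choice if $|C_J|<j$. Let
$X:=V(G_J)\cap B_t$, and let $\Gamma$ be the subgraph of the torso at $t$ induced
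by~$X$. In $2^{\Oh(\sqrt k)}n^{\Oh(1)}$ time, we either find that $\Gamma$ has
treewidth more than $\alpha'\sqrt k$ or obtain a tree decomposition of $\Gamma$ of
width $\Oh(\sqrt k)$~\cite{Kor21}. In the first case, skip this choice.

In the second case, define for every child $t'$ of $t$
\[
  U_{t'}:=V_{t'}\cap V(G_J)
  \qquad\text{and}\qquad
  \mathcal L'_{t'}:=\{P\setminus F\mid P\in\mathcal L_{t'},\
                      P\setminus F\subseteq C_J\}.
\]
The sets $X$ and $U_{t'}$ are disjoint and cover $V(G_J)$, and $G_J[X]$ is a
subgraph of~$\Gamma$. The neighbors of $U_{t'}$ in $G_J$ lie in
$\partial_{t'}\cap X$. This set is a clique of $\Gamma$ and is therefore contained
in a bag. Hence, we can apply \Cref{lem:dp} to $J$ with the lists
$\mathcal L'_{t'}$. We add the union of its output and $F\cap V_t$ to
$\mathcal L_t$.

\emph{Running time.}
The list $\mathcal L_t$ has at most $(n+1)^{2h}(kn+1)$ members, regardless of the
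lists of the children. Each member is computed in
$2^{\Oh(\sqrt k)}|I|^{\Oh(1)}$ time.

\emph{Correctness.}
Assume that $S\cap V_{t'}\in\mathcal L_{t'}$ for every child~$t'$. Choose $F$ by
\Cref{lem:delete} and let $S':=(S\setminus F)\cap U$. Since $S\cap Y\subseteq F$,
we have $S\cap V_t=(F\cap V_t)\cup S'$. If $S'=\emptyset$, this set is in
$\mathcal L_t$. Otherwise, let $j:=|S'|$. By \Cref{obs:components},
$S'=\opt(I_{Y,F}[U,j])$. Choose $v$ by applying \Cref{lem:threshold} to this
instance. Then $S'=\opt(J)$, and every vertex of $G_J$ has distance at most $3r$
from $S'$ in~$G_J$.

We show that this choice is not skipped. Let $\hat S$ consist of $S'\cap X$ and
of one vertex of $\partial_{t'}\cap X$ for every child $t'$ for which both
$S'\cap V_{t'}$ and $\partial_{t'}\cap X$ are nonempty. Then $|\hat S|\le k$.
Consider any $x\in X$ and a path in $G_J$ of length at most $3r$ from $x$ to some
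$s\in S'$. Every maximal subpath outside $X$ lies in a single set $V_{t'}$, and its
neighbors on the path lie in the clique $\partial_{t'}\cap X$ of~$\Gamma$. Omitting
the vertices outside $X$ thus leaves a path in $\Gamma$ that starts at~$x$. If
$s\in X$, this path ends in~$\hat S$. Otherwise $s\in V_{t'}$ for some child~$t'$.
Then the path has length at most $3r-1$ and ends in the clique
$\partial_{t'}\cap X$, which contains a vertex of~$\hat S$.

In both cases, $x$ has distance at most $3r$ from $\hat S$ in~$\Gamma$. Since $X$
is disjoint from $A_t$, the graph $\Gamma$ is $H'$-minor-free. By
\Cref{prop:apex}, its treewidth is at most $\alpha'\sqrt k$.

Finally, $S'\subseteq C_J$ and $V_{t'}\subseteq U$ imply that
$S'\cap U_{t'}=(S\cap V_{t'})\setminus F\in\mathcal L'_{t'}$ for every
child~$t'$. Hence, \Cref{lem:dp} returns $S'$, and $S\cap V_t$ is added to
$\mathcal L_t$.
\end{proof}

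We close with the consequences for unweighted problems. In \PVC{}, one chooses
$k$ vertices that are incident with as many edges as possible. In \textsc{Max
$(k,n-k)$-Cut}, one maximizes the number of edges with exactly one chosen endpoint.

\begin{corollary}\label{cor:problems}
\PDS{}, \PVC{}, and {\normalfont\textsc{Max $(k,n-k)$-Cut}} can be solved in
$2^{\Oh(\sqrt k)}n^{\Oh(1)}$ time on $H$-minor-free graphs, for every fixed $H$,
and in $2^{\Oh(k^\beta\log k)}n^{\Oh(1)}$ time on every class with
$n^\beta$-separators.
\end{corollary}
\begin{proof}
\PDS{} is a special case of \WPD{}. For the other two problems, subdivide every
edge once and set $r=1$. The original vertices are the candidates and have weight
zero. For \PVC{}, the new vertices have weight one and all bonuses are zero. For
the cut problem, the new vertices have weight two and $b(v):=-\deg(v)$. In both
cases, $\val(S)$ equals the objective value of~$S$.

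Subdividing edges preserves $K_s$-minor-freeness for every $s\ge4$. It also
preserves $n^\beta$-separators, because it does not increase the treewidth of a
graph. The claim now follows from \Cref{thm:separators,thm:minor}.
\end{proof}

\end{document}
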